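\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\def\bu{\boldsymbol{u}}
\def\bx{\boldsymbol{x}}
\def\lt{\tilde{\lambda}}
\def\pz{\partial_z}
\def\ptau{\partial_\tau}
\def\intol{\int_0^1}
\def\XX{\mathbb{X}}
\def\YY{\mathbb{Y}}
\def\BB{\mathcal{B}}
\def\loc{\mathrm{loc}}

\title{A Short Proof of the Radial Stability of Linearly Expanding Goldreich-Weber Solutions for the Navier-Stokes-Poisson System with Degenerate Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.~Cao recently proved that linearly expanding Goldreich-Weber (GW) stars are nonlinearly stable under radial perturbations for the Navier-Stokes-Poisson system with pressure $\rho^{4/3}$, shear viscosity $\mu\rho^\alpha$, $0<\alpha\le\frac23$, and no bulk viscosity. We give a short proof of this theorem. Taking the logarithm of the flow map as the unknown, we obtain the global solution and its estimate together, from one linear energy inequality and the implicit function theorem. The proof covers every linearly expanding GW solution, so the restriction $\delta>-\tilde\varepsilon$ on the profile parameter is removed.
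\end{abstract}

\section{Introduction}
We consider a viscous self-gravitating gas which fills a moving domain $\Omega(t)\subset\mathbb R^3$ and is surrounded by vacuum. Its density $\rho$ and velocity $\bu$ satisfy
\begin{equation}\label{NSP}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho\bu)=0&\text{in }\Omega(t),\\
\partial_t(\rho\bu)+\operatorname{div}(\rho\bu\otimes\bu)+\nabla\rho^{4/3}+\rho\nabla\varPhi=\operatorname{div}T&\text{in }\Omega(t),\\
\Delta\varPhi=4\pi\rho,\quad \varPhi(t,\infty)=0&\text{in }\mathbb R^3,\\
\rho=0,\quad(\rho^{4/3}I-T)\boldsymbol n=0&\text{on }\partial\Omega(t),
\end{cases}
\end{equation}
and $\partial\Omega(t)$, whose unit normal is $\boldsymbol n$, moves with the gas. The viscous stress is
\[
T=\mu\rho^\alpha\Big(\nabla\bu+\nabla\bu^T-\frac23(\operatorname{div}\bu)I\Big),\qquad \mu>0,\quad 0<\alpha\le\frac23 .
\]

The inviscid system has the homologous solutions
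\begin{equation}\label{GW}
\rho=\lambda(t)^{-3}w^3\Big(\frac{|\bx|}{\lambda(t)}\Big),\qquad \bu=\frac{\lambda_t}{\lambda}\,\bx
\end{equation}
of Goldreich and Weber \cite{GW}; see also \cite{Makino,FL}. The profile $w$ is indexed by the constant $\delta=\lambda^2\lambda_{tt}$. A pure dilation produces no shear, so \eqref{GW} solves \eqref{NSP} as well. We are concerned with the solutions whose radius $\lambda$ grows linearly in time.

For the Euler-Poisson system, Had\v zi\'c and Jang \cite{HJ} established their radial stability when $\delta>-\tilde\varepsilon$, with $\tilde\varepsilon>0$ small. Had\v zi\'c, Jang and Lam \cite{HJL} later treated all of them, without symmetry. For constant shear viscosity, Liu \cite{Liu} proved radial stability when $\delta>-\lambda(0)\lambda_t(0)^2/8$, in a framework related to the work of Luo, Xin and Zeng \cite{LXZ1,LXZ2} on viscous Lane-Emden stars. Expanding flows without gravity and with a more degenerate viscosity are studied by Hu, Xin and Yuan \cite{HXY}.

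The stability theorem for \eqref{NSP} is due to Cao \cite[Theorem 2.1]{Cao}, under the condition $\delta>-\tilde\varepsilon$. Its proof passes through nonlinear temporal, interior and elliptic estimates. It uses the spectral gap of the linearized pressure operator and the physical energy identity to gain coercivity, and it refers to an adaptation of the scheme in \cite{LXZ1,LXZ2} for local existence.

Our purpose is to prove the same theorem, with the same functionals and the same class of solutions, more simply. We need no spectral information, no physical energy, no localized estimates, and no local existence or continuation argument. Apart from the basic properties of $w$, we quote only Hardy's inequality, Lions' theorem on linear parabolic equations, and the implicit function theorem.

\section{Lagrangian formulation and main results}
We write $f\lesssim g$ for $f\le Cg$, where $C$ depends only on $\alpha$, $\mu$ and the background solution, and $f\asymp g$ if $f\lesssim g\lesssim f$.

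\subsection{Goldreich-Weber solutions}
The functions in \eqref{GW} solve
\begin{equation}\label{ODE}
\lambda^2\lambda_{tt}=\delta,\qquad w_{zz}+\frac2zw_z+\pi w^3=-\frac{3\delta}4,\qquad w_z(0)=w(1)=0,
\end{equation}
with $\lambda(0)=\lambda_0>0$ and $\lambda_t(0)=\lambda_1$.

\begin{prop}[\cite{FL,HJ}]
There is $\delta^*<0$ such that for $\delta>\delta^*$ the equation for $w$ has a solution which is smooth on $[0,1]$, positive on $[0,1)$, and satisfies $w_z(1)<0$.
\end{prop}

In the estimates we use only the consequences
\begin{equation}\label{w}
w\asymp1-z,\qquad |w_z|\lesssim z .
\end{equation}
A GW solution is \emph{linearly expanding} if $\delta>0$, or if $\delta^*<\delta\le0$ and $\lambda_1>\sqrt{2|\delta|/\lambda_0}$. In both cases $\lambda_t^2+2\delta/\lambda=\beta^2$ for a constant $\beta>0$, and $\lambda_t$ is eventually positive. Hence $\lambda\asymp1+t$ and $|\lambda_t-\beta|\lesssim\lambda^{-1}$. As in \cite{HJ}, let $\tau=\int_0^t\lambda^{-1}dt$ and $\lt(\tau)=\lambda(t)$. From now on a prime means $\ptau$. Since $\lt'/\lt=\lambda_t$ and $\int_0^\infty|\lambda_t-\beta|\lambda^{-1}dt<\infty$, we have $|\lt'|\lesssim\lt\asymp e^{\beta\tau}$. The weights
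\[
\kappa=\lt^{2-3\alpha},\qquad\theta=e^{\beta\tau/2}\lt^{-1}
\]
therefore satisfy
\begin{equation}\label{weights}
1+|\kappa'|\lesssim\kappa,\qquad|\theta'|\lesssim\theta\asymp e^{-\beta\tau/2}\asymp\lt^{-1/2}.
\end{equation}

\subsection{Lagrangian formulation}
Consider a radial flow with the same mass as \eqref{GW}, and write the radius of the particle with label $z\in[0,1]$ as $\lt(\tau)(1+\varphi(\tau,z))z$. Put $\nu=\frac43\mu$ and
\begin{gather*}
J=(1+\varphi)^2(1+\varphi+z\varphi_z),\qquad Q_k=(1+\varphi)z\ptau^k\varphi_z-z\varphi_z\ptau^k\varphi,\\
\Sigma=\nu(w^3J^{-1})^\alpha\frac{Q_1}{1+\varphi+z\varphi_z}.
\end{gather*}
Then \eqref{NSP} becomes (see Appendix \ref{App}) the problem studied in \cite{Cao}:
\begin{equation}\label{phi}
\begin{aligned}
\lt\varphi''+\lt'\varphi'+\delta(1+\varphi)&+\frac{(1+\varphi)^2}{zw^3}\pz\big(w^4J^{-4/3}\big)-\frac{\delta+4w_z/z}{(1+\varphi)^2}\\
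&=\frac{\lt^{3-3\alpha}}{z^4w^3(1+\varphi)}\pz\big(z^3(1+\varphi)^2\Sigma\big),
\end{aligned}
\end{equation}
\begin{equation}\label{BC}
\Sigma|_{z=1}=0,\qquad(\varphi,\varphi')|_{\tau=0}=(\varphi_0,\varphi_1).
\end{equation}

We shall work with
\[
\psi=\log(1+\varphi),\qquad v=\psi',\qquad a=e^{(3-3\alpha)\psi}(1+z\psi_z)^{-1-\alpha},\qquad c=e^{-2\psi},
\]
and with the operators
\[
A_bf=-\frac1{z^4w^3}\pz\big(z^4w^{3\alpha}bf_z\big),\qquad A=A_1 .
\]
In these variables
\begin{equation}\label{ident}
J=e^{3\psi}(1+z\psi_z),\qquad Q_k=e^{2\psi}z\pz(e^{-\psi}\ptau^k\varphi),\qquad\Sigma=\nu ca\,zw^{3\alpha}v_z .
\end{equation}
Dividing \eqref{phi} by $1+\varphi$ gives
\begin{equation}\label{psi}
e^{-\psi}(\lt\varphi''+\lt'\varphi')+P(\psi)+\nu\lt\kappa\,cA_av=0,
\end{equation}
where
\begin{equation}\label{P}
P(\psi)=\delta(1-e^{-3\psi})+\frac{4w_z}z\big(e^\psi J^{-4/3}-e^{-3\psi}\big)+e^\psi\frac wz\pz\big(J^{-4/3}\big).
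\end{equation}
The first term of \eqref{psi} equals $(\lt v)'+\lt v^2$. We set $v=\theta y$, that is, $\lt v=e^{\beta\tau/2}y$. Then \eqref{psi} is equivalent to
\begin{equation}\label{y}
y'+\frac\beta2y+\nu\kappa Ay=G(\psi_0,y),
\end{equation}
where
\begin{equation}\label{G}
G(\psi_0,y)=\nu\kappa(Ay-cA_ay)-\theta y^2-e^{-\beta\tau/2}P(\psi),\qquad\psi=\psi_0+\int_0^\tau\theta y\,ds .
\end{equation}

\subsection{Main results}
Fix a smooth $\hat\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1]$, and let
\[
e_j=\lt(\ptau^{j+1}\varphi)^2w^3+(\ptau^j\varphi_z)^2w^4+(\ptau^j\varphi)^2w^3 .
\]
In our notation the total energy and dissipation of \cite{Cao} are $\mathfrak E=\mathcal E_{\rm tem}+\mathcal E_{\rm int}+\mathcal E_{\rm spt}$ and $\mathfrak D=\mathcal D_{\rm tem}+\mathcal D_{\rm int}+\mathcal D_{\rm spt}$, with
\begin{align*}
\mathcal E_{\rm tem}&=\sum_{j=0}^1\kappa^{-j}\intol e_jz^4dz,\qquad\mathcal E_{\rm int}=\sum_{j=0}^1\kappa^{-j-1}\intol\hat\chi e_jz^2dz,\\
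\mathcal E_{\rm spt}&=\intol\big(\mu\kappa^{-1}w^{4-3\alpha}+\mu^2\big)(A\varphi)^2w^3z^2dz,\\
\mathcal D_{\rm tem}&=\sum_{j=0}^1\lt\kappa^{-j}\intol\Big[(\ptau^{j+1}\varphi)^2w^3z^4+\mu\kappa Q_{j+1}^2w^{3\alpha}z^2\Big]dz,\\
\mathcal D_{\rm int}&=\sum_{j=0}^1\mu\lt\kappa^{-j}\intol\hat\chi\Big[(\ptau^{j+1}\varphi)^2+(z\ptau^{j+1}\varphi_z)^2\Big]w^{3\alpha}dz,\\
\mathcal D_{\rm spt}&=\intol\Big[\mu^2\lt(A\varphi')^2+\lt^{-1}\kappa^{-2}w^{8-6\alpha}(A\varphi)^2\Big]w^3z^2dz .
\end{align*}
Derivatives are distributional. In $\mathfrak E(0)$, the function $\varphi_2=\varphi''|_{\tau=0}$ is computed from \eqref{phi}.

\begin{mydef}[\cite{Cao}]\label{Def}
We call $\varphi$ a global strong solution of \eqref{phi}--\eqref{BC} if the following hold for each $T>0$.
\begin{enumerate}
\item $\mathfrak E\in L^\infty(0,T)$ and $\mathfrak D\in L^1(0,T)$.
\item $\varphi,\varphi'\in C([0,T];L^2(w^3z^4dz))$ and $\varphi_z,\varphi_z'\in C([0,T];L^2(w^4z^4dz))$.
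\item On $(0,T)\times(0,1)$, the functions $\varphi,z\varphi_z,\varphi',z\varphi_z'$ are essentially bounded, while $1+\varphi$ and $1+\varphi+z\varphi_z$ have a positive essential lower bound.
\item Equation \eqref{phi} holds a.e., the trace of $\Sigma$ at $z=1$ vanishes for a.e.\ $\tau$, and the initial data are attained.
\end{enumerate}
\end{mydef}

Items 2 and 3 force $z\pz\varphi_0\in L^\infty(0,1)$. This requirement on the data is thus implicit in \cite{Cao}, and stating it loses no generality. We call $(\varphi_0,\varphi_1)$ \emph{admissible} if it holds and if $\Sigma|_{z=1}=0$ at $\tau=0$.

\begin{theorem}\label{Main}
Let $\mu>0$ and $0<\alpha\le\frac23$, and fix any linearly expanding GW solution. There are $\varepsilon_0,C>0$ such that, for all admissible data with $\mathfrak E(0)\le\varepsilon_0$, the problem \eqref{phi}--\eqref{BC} has a global strong solution satisfying
\begin{equation}\label{est}
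\mathfrak E(\tau)+\int_0^\tau\mathfrak D(s)\,ds\le C\mathfrak E(0)\qquad\text{for all }\tau\ge0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{Cao}, which assumes $\delta>-\tilde\varepsilon$ and has the additional nonnegative term $C\int_0^\tau\lt^{-\min\{3\alpha/2,1/2\}}\mathfrak E\,ds$ on the right of \eqref{est}.

The proof rests on three observations. First, the growing factor $\kappa$ in \eqref{y} multiplies only $z$-derivatives of $y$. The mean of $y$ is damped by the term $\frac\beta2y$, and on functions of mean zero $A$ is coercive for a suitable inner product. One energy inequality, applied to $y$ and to $y'$, then solves the linear problem. Second, $\psi$ and $z\psi_z$ lie in a Banach algebra, so the nonlinear terms can be handled by power series. Third, pressure and gravity enter \eqref{G} through a time integral of $y$ and with a decaying factor. Their linearization is a Volterra operator, whose size and sign are irrelevant. This is why no condition on $\delta$ appears.

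\begin{rmk}[Relation to earlier work]
The stabilizing role of the expansion goes back to \cite{HJ}. The quotient $\varphi'/(1+\varphi)$ already appears in the viscous term in \cite{Liu,Cao}; here it becomes the unknown. The norm of $A\varphi$ in $L^2(w^3z^2dz)$, and the use of Hardy's inequality on the flux in Lemma \ref{LemX}, come from \cite[Section 5]{Cao}. Our inner product combines the two multipliers that \cite{Cao}, following \cite{Liu}, uses for the temporal and interior estimates. Solving quasilinear parabolic problems by linear maximal regularity and the implicit function theorem is a standard method \cite{Angenent,PS}.
\end{rmk}

\begin{rmk}[The range of $\alpha$]
We use $\alpha\le\frac23$ to have $\kappa\gtrsim1$ and to deduce from \eqref{point} that $zf_z$ is bounded. We use $\alpha>0$ in Lemmas \ref{LemP} and \ref{LemData}.
\end{rmk}

\subsection{Standard tools}
\begin{lem}[Hardy's inequality \cite{KMP}]
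Let $f$ be locally absolutely continuous on $(0,\ell]$. If $k<1$ and $f(0+)=0$, or if $k>1$ and $f(\ell)=0$, then
\[
\int_0^\ell x^{k-2}f^2dx\le\frac4{(k-1)^2}\int_0^\ell x^kf_x^2dx .
\]
\end{lem}

\begin{lem}[Lions' theorem {\cite[Chapter 3]{LM}}]\label{Lions}
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $L:\mathcal V\to\mathcal V^*$ be bounded and coercive, not necessarily symmetric. For $f_0\in\mathcal H$ and $h\in L^2(0,T;\mathcal V^*)$, there is a unique $f\in L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V^*)$ with $\partial_sf+Lf=h$ and $f(0)=f_0$. Every function in this space belongs to $C([0,T];\mathcal H)$ and satisfies $\frac d{ds}\|f\|_{\mathcal H}^2=2\langle\partial_sf,f\rangle$.
\end{lem}

\section{Weighted spatial estimates}
In this section functions depend on $z\in(0,1)$ only. Let
\[
H=L^2(w^3z^2dz),\qquad|f|_V^2=\intol w^{3\alpha}z^2f_z^2dz,\qquad V=\{f\in H\cap H^1_\loc:|f|_V<\infty\},
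\]
and let $\bar f$ be the mean of $f\in H$ with respect to $w^3z^4dz$. A subscript $0$ on a space denotes its subspace of functions with $\bar f=0$.

\begin{lem}\label{LemP}
For $f\in V$ and $k\in\{2,4\}$,
\begin{equation}\label{Poin}
\intol w^{3\alpha-1}z^{k-2}(f-\bar f)^2dz\lesssim\intol w^{3\alpha}z^kf_z^2dz .
\end{equation}
\end{lem}
\begin{proof}
Apply Hardy's inequality to $f-f(\frac12)$, with exponent $k$ on $(0,\frac12)$ and with exponent $3\alpha+1$ in the variable $1-z$ on $(\frac12,1)$. This gives \eqref{Poin} with $f(\frac12)$ in place of $\bar f$. The weight $w^{3\alpha-1}z^{k-2}$ is integrable and dominates a multiple of $w^3z^4$. So that inequality also bounds $|\bar f-f(\frac12)|^2$, and \eqref{Poin} follows.
\end{proof}

By \eqref{w}, $(zw^{3\alpha})_z\ge-Cz^2w^{3\alpha-1}$. Using \eqref{Poin} with $k=4$, we fix $M>0$ such that
\begin{equation}\label{M}
\intol(zw^{3\alpha})_zf^2dz\ge-M\intol w^{3\alpha}z^4f_z^2dz\qquad\text{for }f\in V_0 .
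\end{equation}
We give $H$ the equivalent inner product
\[
(f,g)=\intol fg\,m\,w^3z^4dz,\qquad m=z^{-2}+M .
\]
We put $\|f\|_V^2=\|f\|_H^2+|f|_V^2$, and use $(\cdot,\cdot)$ to form the triples $V\subset H\subset V^*$ and $V_0\subset H_0\subset V_0^*$. By \eqref{Poin} with $k=2$,
\begin{equation}\label{V}
\intol w^{3\alpha-1}f^2dz\lesssim\|f\|_V^2\quad\text{on }V,\qquad\|f\|_V\lesssim|f|_V\quad\text{on }V_0 .
\end{equation}

Let $X$ be the space of $f\in H^2_\loc(0,1)$ such that $Af\in H$ and the flux $z^4w^{3\alpha}f_z$ tends to $0$ at both endpoints. Let $\BB$ be the space of bounded $b\in H^1_\loc(0,1)$ with $w^{3\alpha-3/2}b_z\in L^2(0,1)$. Their norms are
\[
\|f\|_X=\|f\|_H+\|Af\|_H,\qquad\|b\|_\BB=\|b\|_{L^\infty}+\|w^{3\alpha-3/2}b_z\|_{L^2}.
\]
By the product rule, $\BB$ is a Banach algebra with unit.

\begin{lem}\label{LemX}
The space $X$ is complete, and $A:X_0\to H_0$ is an isomorphism. For $f,g\in X$, $b\in\BB$ and $\phi\in V$,
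\begin{gather}
|f|_V+\|zf_z\|_\BB\lesssim\|Af\|_H,\qquad\|f\|_\BB\lesssim\|f\|_X,\label{emb}\\
\|A_bf\|_H\lesssim\|b\|_\BB\|Af\|_H,\qquad\|fg\|_X\lesssim\|f\|_X\|g\|_X,\qquad\|f\phi\|_V\lesssim\|f\|_X\|\phi\|_V.\label{prod}
\end{gather}
\end{lem}
\begin{proof}
Let $\sigma=z^4w^{3\alpha}f_z$, so that $\|Af\|_H\asymp\|z^{-3}w^{-3/2}\sigma_z\|_{L^2}$. Integrating $\sigma_z$ from the nearer endpoint and using the Cauchy-Schwarz inequality, we get $|\sigma|\lesssim z^{7/2}w^2\|Af\|_H$. That is,
\begin{equation}\label{point}
|f_z|\lesssim z^{-1/2}w^{2-3\alpha}\|Af\|_H .
\end{equation}
Hence $|f|_V+\|zf_z\|_{L^\infty}+\|f-\bar f\|_{L^\infty}\lesssim\|Af\|_H$, and $\|f\|_X\asymp|\bar f|+\|Af\|_H$.

The flux condition gives $\overline{Af}=0$. Conversely, for $h\in H_0$ the formula $\sigma=-\int_0^zhw^3s^4ds$ determines a unique $f\in X_0$ with $Af=h$. This proves the first sentence of the lemma.

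Hardy's inequality for $\sigma$, with exponent $-6$ at $z=0$ and $-3$ at $z=1$, gives
\[
\|w^{3\alpha-5/2}f_z\|_{L^2}=\|z^{-4}w^{-5/2}\sigma\|_{L^2}\lesssim\|Af\|_H .
\]
Together with the identity
\[
w^{3\alpha-3/2}(zf_z)_z=z^{-3}w^{-3/2}\sigma_z-(3w+3\alpha zw_z)w^{3\alpha-5/2}f_z,
\]
this completes the proof of \eqref{emb}.

For \eqref{prod}, note that
\[
A_bf=bAf-w^{3\alpha-3}b_zf_z,\qquad A(fg)=fAg+gAf-2w^{3\alpha-3}f_zg_z,
\]
and that the flux of $fg$ vanishes at both endpoints. The first two bounds follow from \eqref{emb} and
\[
\|w^{3\alpha-3}b_zf_z\|_H\lesssim\|w^{3\alpha-3/2}b_z\|_{L^2}\|zf_z\|_{L^\infty}.
\]
The third follows from $|f\phi|_V\le\|f\|_{L^\infty}|\phi|_V+\|zf_z\|_{L^\infty}\|w^{3\alpha/2}\phi\|_{L^2}$ and \eqref{V}.
\end{proof}

Thus $X$ is also a Banach algebra with unit, up to an equivalent norm. Its elements act boundedly by multiplication on $H$, on $V$ and, by duality, on $V^*$.

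\begin{lem}\label{LemA}
For $b\in\BB$, the operator $A_b:X\to H$ extends to a map $V\to V^*$ with
\begin{equation}\label{form}
\|A_bf\|_{V^*}\lesssim\|b\|_{L^\infty}|f|_V,\qquad\text{and}\qquad\langle Af,f\rangle\ge|f|_V^2\quad\text{for }f\in V_0 .
\end{equation}
If $f\in V_0$ and $Af=h$ in $V_0^*$ for some $h\in H_0$, then $f\in X_0$ and $Af=h$ in $H$.
\end{lem}
\begin{proof}
For $f,\phi\in V$ define
\[
\langle A_bf,\phi\rangle=\intol bz^4w^{3\alpha}f_z(m\phi)_zdz=\intol bw^{3\alpha}\big[(z^2+Mz^4)f_z\phi_z-2zf_z\phi\big]dz .
\]
The first bound in \eqref{form} follows from \eqref{V}.

We integrate by parts twice. Each time the boundary terms vanish for the same reason: if $F_z$ and $F/(zw)$ are integrable on $(0,1)$, then $F(0)=F(1)=0$. First let $f\in X$ and take $F=bz^4w^{3\alpha}f_zm\phi$. Then $F_z$ is integrable, and $|F|/(zw)\le C_{b,f}\,w|\phi|$ by \eqref{point}, which is integrable by \eqref{V}. So $\langle A_bf,\phi\rangle=(A_bf,\phi)$, and we have indeed defined an extension. Next let $f\in V_0$ and take $F=zw^{3\alpha}f^2$, which is allowed by \eqref{V}. We obtain
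\[
\langle Af,f\rangle=|f|_V^2+M\intol w^{3\alpha}z^4f_z^2dz+\intol(zw^{3\alpha})_zf^2dz\ge|f|_V^2
\]
by \eqref{M}.

For the last claim, Lemma \ref{LemX} gives $\tilde f\in X_0$ with $A\tilde f=h$. Coercivity then gives $f=\tilde f$.
\end{proof}

\section{Linear estimates}
For a function $y$ of $\tau\ge0$ with values in $X$, put
\[
N_y=\|y\|_H+\|y'\|_H+\kappa\|Ay\|_H .
\]
By \eqref{weights} and \eqref{emb},
\begin{equation}\label{N}
\|y\|_X+\kappa|y|_V\lesssim N_y .
\end{equation}
For $0<T\le\infty$ define
\begin{align*}
\|y\|_{\XX_T}^2&=\sup_{[0,T)}N_y^2+\int_0^T\big(N_y^2+\kappa|y'|_V^2\big)d\tau,\\
\|g\|_{\YY_T}^2&=\sup_{[0,T)}\|g\|_H^2+\int_0^T\big(\|g\|_H^2+\kappa^{-1}\|g'\|_{V^*}^2\big)d\tau .
\end{align*}
Let $\XX$ consist of the functions in $C(X)\cap C^1(H)\cap H^1_\loc(V)$ with finite $\XX_\infty$ norm. Let $\YY$ consist of those in $C(H)\cap H^1_\loc(V^*)$ with finite $\YY_\infty$ norm. The time interval is $[0,\infty)$ throughout, and both are Banach spaces.

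\begin{lem}\label{LemLin}
There is a linear map $S:X\times\YY\to\XX$ such that $y=S(y_0,g)$ solves
\begin{equation}\label{lin}
y'+\frac\beta2y+\nu\kappa Ay=g,\qquad y(0)=y_0,
\end{equation}
and $\|y\|_{\XX_T}\lesssim\|y_0\|_X+\|g\|_{\YY_T}$ uniformly in $T\in(0,\infty]$.
\end{lem}
\begin{proof}
The mean $\bar g$ is a fixed multiple of $(g,1/m)$, and $1/m\in V$. So the splitting $g=\bar g+(g-\bar g)$ is bounded on $V^*$, as well as on $H$, $V$ and $X$. It therefore suffices to treat two cases.

\smallskip\noindent\textbf{Data independent of $z$.}
Take $y=e^{-\beta\tau/2}y_0+\int_0^\tau e^{-\beta(\tau-s)/2}g(s)\,ds$. Then $Ay=0$ and $|y'|_V=0$. Young's inequality bounds $y$, and hence $y'=g-\frac\beta2y$, in $L^2(0,T)\cap L^\infty(0,T)$ as required.

\smallskip\noindent\textbf{Data of mean zero.}
In terms of $s=\int_0^\tau\kappa$, $Y=e^{\beta\tau/2}y$ and $\Gamma=e^{\beta\tau/2}g/\kappa$, the equation reads $\partial_sY+\nu AY=\Gamma$. By \eqref{V} and \eqref{form}, Lemma \ref{Lions} applies in $V_0\subset H_0\subset V_0^*$. It gives, for all $s\ge0$, a solution $Z$ of
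\[
\partial_sZ+\nu AZ=\partial_s\Gamma,\qquad Z(0)=\Gamma(0)-\nu Ay_0\in H_0 .
\]
Set $Y=y_0+\int_0^sZ$. Integration in $s$ shows that $\nu AY=\Gamma-Z$ in $V_0^*$. The right side is in $C(H_0)$, so $Y\in C(X_0)$ by Lemmas \ref{LemX} and \ref{LemA}. Thus $y\in C(X)\cap C^1(H)$ solves \eqref{lin}, and both $y$ and $y'$ belong to $L^2_\loc(V_0)\cap H^1_\loc(V_0^*)$.

Suppose that $f$ is in this last space and $f'+\frac\beta2f+\nu\kappa Af=h$ in $V_0^*$. Testing with $f$ and using \eqref{V} and \eqref{form}, we get
\begin{equation}\label{energy}
\sup_{[0,T)}\|f\|_H^2+\int_0^T\kappa\|f\|_V^2d\tau\lesssim\|f(0)\|_H^2+\int_0^T\kappa^{-1}\|h\|_{V_0^*}^2d\tau .
\end{equation}
Apply \eqref{energy} first to $(f,h)=(y,g)$ and then to $(f,h)=(y',g'-\nu\kappa'Ay)$. In the second application, $\|y'(0)\|_H\lesssim\|y_0\|_X+\|g(0)\|_H$ by \eqref{lin}, and the term
\[
\kappa^{-1}\|\kappa'Ay\|_{V^*}^2\lesssim\kappa|y|_V^2
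\]
is controlled by the first. Since $\kappa\gtrsim1$, this bounds $y$ and $y'$ in $L^2(0,T;H)\cap L^\infty(0,T;H)$, and it bounds $\int_0^T\kappa|y'|_V^2d\tau$. The identity $\nu\kappa Ay=g-y'-\frac\beta2y$ bounds the remaining part of $N_y$.
\end{proof}

\section{Nonlinear estimates}
For a Banach space $E$, let $C_b^1(E)$ be the space of $C^1$ maps $[0,\infty)\to E$ which are bounded together with their derivative. If $E$ is a Banach algebra, so is $C_b^1(E)$. Recall that a convergent power series defines a smooth map near $0$ in any Banach algebra with unit, and that bounded multilinear maps are smooth.

By \eqref{emb}, the maps $\psi\mapsto\psi$ and $\psi\mapsto z\psi_z$ are bounded from $X$ to $\BB$. Hence $a^{\pm1},J^{-4/3}\in\BB$ and $e^{k\psi}\in X$, for fixed $k$, depend smoothly on small $\psi\in X$. Moreover $w_z/z$ is bounded, and
\[
\|wz^{-1}b_z\|_H\lesssim\|w^{5/2}b_z\|_{L^2}\lesssim\|b\|_\BB .
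\]
So \eqref{P} shows that $P$ is smooth from a neighborhood of $0$ in $X$ to $H$. Clearly $P(0)=0$. We write $K=DP(0)$, and all we need to know about $K$ is that it is bounded from $X$ to $H$. The same reasoning applies with $X,\BB,H$ replaced by $C_b^1(X),C_b^1(\BB),C_b^1(H)$, and the derivative of $P$ at $0$ is then $K$ applied at each time.

\begin{lem}\label{LemG}
The map $G$ in \eqref{G} is smooth from a neighborhood of $0$ in $X\times\XX$ to $\YY$. It satisfies $G(0,0)=0$ and
\begin{equation}\label{DG}
D_yG(0,0)y=-e^{-\beta\tau/2}K\int_0^\tau\theta y\,ds .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{weights} and \eqref{N}, the function $\psi=\psi_0+\int_0^\tau\theta y\,ds$ satisfies
\begin{equation}\label{psibound}
\|\psi(\tau)\|_X+\|\psi'(\tau)\|_X\lesssim\|\psi_0\|_X+\|y\|_{\XX_\tau}.
\end{equation}
So $(\psi_0,y)\mapsto\psi$ is bounded and linear into $C_b^1(X)$. Consequently $c\in C_b^1(X)$, $a\in C_b^1(\BB)$ and $P(\psi)\in C_b^1(H)$ are smooth functions of $(\psi_0,y)$. It remains to check that three multilinear maps are bounded into $\YY$. We take all arguments of norm one.

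\smallskip\noindent\textbf{The map $p\mapsto e^{-\beta\tau/2}p$ on $C_b^1(H)$.}
It is bounded because $H\subset V^*$ and $\kappa\gtrsim1$.

\smallskip\noindent\textbf{The map $(y_1,y_2)\mapsto\theta y_1y_2$ on $\XX\times\XX$.}
Since $\|y_i\|_{L^\infty}\lesssim N_{y_i}$, both $\theta y_1y_2$ and its time derivative have $H$ norm at most $C\theta N_{y_1}N_{y_2}\lesssim\theta$.

\smallskip\noindent\textbf{The map $(c,a,y)\mapsto\kappa cA_ay$ on $C_b^1(X)\times C_b^1(\BB)\times\XX$.}
By \eqref{prod}, the image is in $C(H)$ and $\|\kappa cA_ay\|_H\lesssim N_y$. In $V^*$ we have
\[
(\kappa cA_ay)'=(\kappa'c+\kappa c')A_ay+\kappa cA_{a'}y+\kappa cA_ay' .
\]
Since $X$ acts boundedly on $V^*$, \eqref{form} and \eqref{N} give
\[
\kappa^{-1}\|(\kappa cA_ay)'\|_{V^*}^2\lesssim\kappa\big(|y|_V^2+|y'|_V^2\big)\lesssim N_y^2+\kappa|y'|_V^2,
\]
which is integrable in time.

\smallskip
Thus $G$ is smooth. At $\psi=0$ we have $a=c=1$, so the first two terms of $G$ vanish to second order at the origin. This gives \eqref{DG}.
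\end{proof}

\begin{prop}\label{PropSol}
If $\psi_0,y_0\in X$ are small enough, then \eqref{y} has a solution $y\in\XX$ with $y(0)=y_0$ and $\|y\|_\XX\lesssim\|\psi_0\|_X+\|y_0\|_X$.
\end{prop}
\begin{proof}
The map
\[
\mathcal F(\psi_0,y_0,y)=y-S\big(y_0,G(\psi_0,y)\big)
\]
is smooth from a neighborhood of $0$ in $X\times X\times\XX$ to $\XX$, and $\mathcal F(0)=0$. We have $D_y\mathcal F(0)=I-\mathcal T$, where $\mathcal Ty=S(0,g)$ and $g$ is the right side of \eqref{DG}.

By \eqref{psibound}, $\|g(\tau)\|_H+\|g'(\tau)\|_H\lesssim e^{-\beta\tau/2}\|y\|_{\XX_\tau}$. Since $g(0)=0$, we also have $\sup_{[0,T)}\|g\|_H^2\le\int_0^T(\|g\|_H^2+\|g'\|_H^2)d\tau$. Lemma \ref{LemLin} therefore gives
\[
\|\mathcal Ty\|_{\XX_T}^2\le C_1\int_0^Te^{-\beta\tau}\|y\|_{\XX_\tau}^2d\tau\qquad\text{for all }T,
\]
with $C_1$ independent of $T$. By induction,
\[
\|\mathcal T^ny\|_{\XX_T}^2\le\frac1{n!}\Big(C_1\int_0^Te^{-\beta\tau}d\tau\Big)^n\|y\|_\XX^2\le\frac{(C_1/\beta)^n}{n!}\|y\|_\XX^2 .
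\]
So $\sum_n\mathcal T^n$ converges in operator norm, and $I-\mathcal T$ is invertible.

The implicit function theorem yields a $C^1$ map $(\psi_0,y_0)\mapsto y$, defined near $0$ and vanishing at $0$, with $\mathcal F(\psi_0,y_0,y)=0$. This is the required solution. The bound holds because a $C^1$ map is locally Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{Main}}
It remains to translate between our norms and the functionals $\mathfrak E$ and $\mathfrak D$. We begin with the data.

\begin{lem}\label{LemData}
Let $(\varphi_0,\varphi_1)$ be admissible, with $\epsilon=\mathfrak E(0)^{1/2}$ small enough. Then $\psi_0=\log(1+\varphi_0)$ and $v_0=e^{-\psi_0}\varphi_1$ belong to $X$, and $\|\psi_0\|_X+\|v_0\|_X\lesssim\epsilon$.
\end{lem}
\begin{proof}
Since $z^2\lesssim z^4+\hat\chi z^2$, the definition of $\mathfrak E$ gives
\[
\|\varphi_0\|_H+\|\varphi_1\|_H+\|\varphi_2\|_H+\|A\varphi_0\|_H\lesssim\epsilon .
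\]
The flux of $\varphi_0$ vanishes at both endpoints, because $z\pz\varphi_0$ is bounded and $\alpha>0$. So $\varphi_0\in X$. As $X$ is an algebra, $\psi_0\in X$ with $\|\psi_0\|_X\lesssim\epsilon$. In particular $\|v_0\|_H+\|P(\psi_0)\|_H\lesssim\epsilon$, and $\|a^{\pm1}\|_\BB\lesssim1$ at $\tau=0$.

Equation \eqref{psi} at $\tau=0$, which defines $\varphi_2$, now shows that $\sigma=z^4w^{3\alpha}a\,\pz v_0$ satisfies $\|z^{-3}w^{-3/2}\sigma_z\|_{L^2}\lesssim\epsilon$. Hence $\sigma$ is continuous on $[0,1]$. By \eqref{ident}, the boundary condition says that $\sigma(1)=0$. Also $\sigma(0)=0$, since otherwise $|v_0|$ would grow like $z^{-3}$ at the origin, contradicting $v_0\in H$.

A primitive $f$ of $a\,\pz v_0$ therefore lies in $X$, with $\|Af\|_H\lesssim\epsilon$. The flux of $v_0$ is $\sigma/a$, which vanishes at both endpoints, and $Av_0=A_{1/a}f$. By \eqref{prod}, $v_0\in X$ and $\|Av_0\|_H\lesssim\epsilon$.
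\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\epsilon=\mathfrak E(0)^{1/2}$ be small. Take $\psi_0,v_0$ from Lemma \ref{LemData}, and let $y$ be given by Proposition \ref{PropSol} with $y_0=\lambda_0v_0$. Then $\|y\|_\XX\lesssim\epsilon$. Put
\[
v=\theta y,\qquad\psi=\psi_0+\int_0^\tau v\,ds,\qquad\varphi=e^\psi-1 .
\]
By \eqref{psibound}, $\psi$ and $\varphi$ have norm $O(\epsilon)$ in $C_b^1(X)$. With \eqref{emb}, this gives items 2 and 3 of Definition \ref{Def}. Equation \eqref{y} holds in $H$ at every time and is equivalent to \eqref{phi}. The initial data are attained. Since $v(\tau)\in X$, \eqref{ident} shows that $\Sigma\to0$ as $z\to1$. This is item 4.

We have $\varphi'=e^\psi v$ and $\varphi''=e^\psi(v'+v^2)$, with $v'=\theta y'+\theta'y$. So \eqref{weights}, \eqref{prod} and \eqref{N} give
\[
\lt^{1/2}\big(\|\varphi'\|_X+\|\varphi''\|_H+\kappa|v|_V\big)\lesssim N_y,\qquad\lt^{1/2}\|\varphi''\|_V\lesssim N_y+|y'|_V .
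\]
By \eqref{ident} and \eqref{prod},
\[
\intol Q_1^2w^{3\alpha}z^2dz\lesssim|v|_V^2,\qquad\intol Q_2^2w^{3\alpha}z^2dz\lesssim|e^{-\psi}\varphi''|_V^2\lesssim\|\varphi''\|_V^2 .
\]
Insert these bounds in the definitions of $\mathfrak E$ and $\mathfrak D$, using $\kappa\gtrsim1$, \eqref{V} and \eqref{emb}. We find
\begin{align*}
\mathfrak E&\lesssim\|\varphi\|_X^2+\lt\|\varphi'\|_X^2+\lt\|\varphi''\|_H^2\lesssim\epsilon^2+N_y^2,\\
\mathfrak D&\lesssim\lt^{-1}\|\varphi\|_X^2+\lt\|\varphi'\|_X^2+\lt\|\varphi''\|_V^2+\lt\kappa|v|_V^2\lesssim\lt^{-1}\epsilon^2+N_y^2+|y'|_V^2 .
\end{align*}
Since $\lt^{-1}$ is integrable,
\[
\sup_{\tau\ge0}\mathfrak E(\tau)+\int_0^\infty\mathfrak D\,d\tau\lesssim\epsilon^2+\|y\|_\XX^2\lesssim\mathfrak E(0).
\]
This is \eqref{est}, and it includes item 1 of Definition \ref{Def}.
\end{proof}

\appendix
\section{Reformulation of the system}\label{App}
For completeness we derive \eqref{phi}. Let $r(t,z)$ be the radius of the particle $z$, labelled by mass so that $\rho r^2r_z=w^3z^2$. In a radial flow with radial velocity $U$, the tensor $T$ is trace free and has radial component $T_{rr}=\nu\rho^\alpha r\partial_r(U/r)$. Its divergence is thus $r^{-3}\partial_r(r^3T_{rr})$ times the radial unit vector. The momentum equation becomes
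\[
r_{tt}+\frac{r^2}{z^2w^3}\pz\rho^{4/3}+\frac1{r^2}\int_0^z4\pi w^3s^2ds=\frac\nu{z^2w^3r}\pz\Big(\frac{r^4\rho^\alpha}{r_z}\pz\frac{r_t}r\Big),
\]
and the stress condition is $T_{rr}=0$ at $z=1$. Substitute $r=\lt(1+\varphi)z$. Then
\[
\rho=\frac{w^3}{\lt^3J},\qquad\frac{r_t}r=\frac{\lambda_t+v}{\lt},\qquad\frac{\lt^2r_{tt}}z=\lt\varphi''+\lt'\varphi'+\delta(1+\varphi),
\]
while \eqref{ODE} gives $\int_0^z4\pi w^3s^2ds=-\delta z^3-4z^2w_z$. Multiplying the momentum equation by $\lt^2/z$ yields \eqref{phi}. Finally $T_{rr}=\lt^{-1-3\alpha}\Sigma/(1+\varphi)$, which yields the boundary condition in \eqref{BC}.

\end{document}
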